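\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}^{n\times n}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dx}{\,dx}
\let\e=\varepsilon
\let\O=\Omega
\let\L=\Lambda
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Phase-field approximation in finite elasticity]{Phase-field approximation of brittle fracture in finite elasticity}
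\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ambrosio-Tortorelli functionals $\Gamma$-converge to the Griffith energy for polyconvex stored energies of neo-Hookean type in dimension two and of Mooney-Rivlin type in dimension three, under the constraint of orientation preservation or of incompressibility. The proof rests on a density theorem for $GSBV$ deformations which respects the constraint on the determinant.
\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords}: phase-field models, free-discontinuity problems, $\Gamma$-convergence, finite elasticity, polyconvexity, incompressibility, cavitation, brittle fracture.

\vspace{6pt}\noindent{\it Mathematics Subject Classification:} 49J45, 49Q20, 74B20, 74R10.}

\section{Introduction}

In the variational theory of brittle fracture \cite{FM,BFM}, a body with reference configuration $\O\subset\R^n$ selects its deformation and its cracks together, by minimising the sum of the stored elastic energy and of a multiple of the crack area. In the weak form of the problem the crack is the jump set $J_u$ of a deformation $u\in GSBV(\O,\R^n)$, and the energy reads
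\begin{equation}\label{i:G}
\int_\O W(\nabla u)\dx+\HH(J_u).
\end{equation}

At large strains the density $W$ has to express that matter can be neither compressed to zero volume nor turned inside out. The standard example for rubber-like solids is the Mooney-Rivlin energy
\begin{equation}\label{i:MR}
W(F)=a|F|^2+b|\cof F|^2+h(\det F),\qquad a,b>0,
\end{equation}
which in the plane reduces to the neo-Hookean one. For compressible materials $h$ is convex, blows up as $t\to0^+$, and equals $+\infty$ for $t\le0$. For incompressible materials $h(t)=+\infty$ unless $t=1$. These densities are polyconvex \cite{Ball77}. The lower semicontinuity of \eqref{i:G} was established for them by Fusco, Leone, March, and Verde \cite{FLMV}, and quasi-static crack growth in finite elasticity was studied by Dal Maso and Lazzaroni \cite{DML}.

In computations the unknown surface $J_u$ is usually replaced by a damage variable $v\in[0,1]$, and \eqref{i:G} by the Ambrosio-Tortorelli functional
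\begin{equation}\label{i:AT}
\int_\O v^2\,W(\nabla u)\dx+\frac12\int_\O\Big(\frac{(1-v)^2}{\e}+\e|\nabla v|^2\Big)\dx
\end{equation}
(see \cite{DLM,CK} for finite strains). What justifies this substitution is the $\Gamma$-convergence of \eqref{i:AT} to \eqref{i:G} as $\e\to0$. This is known for the Mumford-Shah functional \cite{AT90,AT92}, for quasiconvex densities of $p$-growth \cite{Foc}, and in linearised elasticity \cite{Ch,CC}, in the plane also under a linearised non-interpenetration condition \cite{CCF}. In all these results the upper bound is obtained by regularising a deformation of finite energy. The regularisation uses truncations, convolutions or interpolations, and none of them preserves the sign of the Jacobian. The difficulty is related to the open approximation problems of nonlinear elasticity collected by Ball \cite{Ball02}.

The available results in finite elasticity avoid this difficulty in one way or another. Henao, Mora-Corral, and Xu \cite{HMX} approximate a model of fracture and cavitation with two phase fields, and prove the upper bound for deformations satisfying additional regularity assumptions. Cicalese, Focardi, and Zeppieri \cite{CFZ} allow for general frame-indifferent densities, but let the stiffness diverge, so that the limit deformations are piecewise rigid and can be approximated explicitly. In \cite{ARS,MR} determinant constraints are handled for fractured membranes, where the dimension reduction leads to a finite limit density. To our knowledge, the convergence of \eqref{i:AT} to \eqref{i:G} on all deformations of finite energy has remained open for densities such as \eqref{i:MR}.

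In this paper we prove this convergence in dimensions two and three, for all polyconvex densities which are comparable to \eqref{i:MR} and continuous on their domain (Theorem \ref{t:gamma}). No restriction is placed on the rate at which $h$ blows up, and the incompressible case is included. The main step is a density result of Cortesani-Toader type \cite{CT}, Theorem \ref{t:density}. It states that every deformation of finite energy is the limit, in energy, of deformations which are Lipschitz outside a closed crack and satisfy the same constraint on the determinant. In particular there is no Lavrentiev gap between the weak and the strong formulation of the Griffith problem (Corollary \ref{c:min}).

The proof does not try to preserve the constraint while smoothing. We mollify at a scale $\delta$, and then repair the determinant by opening finitely many tiny holes, which absorb the excess or the lack of volume. The total area of the holes must vanish, so their width must be at most a power of $\delta$. In the plane a hole of this kind costs an elastic energy of order $|\log\delta|$ per unit of area absorbed. On the other hand, the error committed on the determinant is a commutator which, by compensated compactness, is integrable with respect to $d\delta/\delta$. It is therefore $o(1/|\log\delta|)$ along a suitable sequence of scales, which is exactly what is needed. In space the holes are thin tubes, and there are two such balances. Correcting the cofactor costs $|\log\delta|$ per unit of error, and the error is $o(1/|\log\delta|)$. Correcting the volume costs $|\log\delta|^{1/2}$, and the error is $o(|\log\delta|^{-1/2})$.

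Several ingredients come from earlier work. Radial cavities go back to Ball \cite{Ball82}, and their logarithmic cost at the critical exponent is analysed in \cite{HS}. For gradients in $L^p$ with $p<n$, cavitation-type singularities are used to prescribe the Jacobian in \cite{KRW}. We also use the Federer-Fleming projection \cite{FF}, the Lipschitz truncation \cite{AF}, the Poincar\'e inequality of \cite{DCL}, and the covering of the jump set of \cite{Ch}. Our estimates for minors are in the spirit of \cite{CLMS,Dor} and of \cite{MQY,IO}.

The scope of the result is discussed in Remarks \ref{r:cof} and \ref{r:scope}. In particular, in dimension three the theorem is false without the cofactor term, and global injectivity is not imposed.

\section{Notation and preliminaries}

\subsection{Notation}
Throughout, $n\in\{2,3\}$ and $\O\subset\R^n$ is a bounded domain with Lipschitz boundary. We write $|E|$ for the Lebesgue measure of $E$, and $\mathcal M$ for the Hardy-Littlewood maximal operator. The symbol $a\lesssim b$ means $a\le Cb$, with $C$ depending only on $n$ and on the stored energy. For $F\in\MM$ we set
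\[
q(F):=1+|F|^2+|\cof F|^2,\qquad M(F):=\begin{cases}\det F&\text{if }n=2,\\ \cof F&\text{if }n=3.\end{cases}
\]
Thus $M$ collects the minors of order two. Note that $q(F+G)\lesssim q(F)$ if $|G|\le1$. For $n=3$ we have $|\det F|\le|\cof F|^{3/2}$ and $|F||\det F|\lesssim|\cof F|^2$. Up to rotations on both sides, every matrix is of the form $\diag(a_1,\dots,a_n)$ with $a_1\ge\dots\ge a_{n-1}\ge|a_n|$. We call the $a_i$ its signed singular values.

For functions of bounded variation we refer to \cite{AFP}. We denote by $GSBV^2(\O)$ the set of $u\in GSBV(\O,\R^n)$ with $\nabla u\in L^2$ and $\HH(J_u)<+\infty$. A \emph{polyhedral crack} is a finite union of closed $(n-1)$-simplices.

\begin{definition}
A map $u\colon\O\to\R^n$ is a \emph{regular deformation with crack} $K$ if $u\in W^{1,\infty}(\O\setminus K,\R^n)$, where $K\subset\overline\O$ is compact and is contained in finitely many Lipschitz images of closed $(n-1)$-simplices.
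\end{definition}

In this case $u\in SBV(\O,\R^n)$ and $J_u\subset K$. Moreover, by \cite[Theorem 2.106]{AFP},
\begin{equation}\label{mink}
|\{\dist(\cdot,K)<s\}|=2s\,\HH(K)+o(s)\quad\text{as }s\to0^+.
\end{equation}

\subsection{Minors}
The following is the weak continuity theorem of \cite{FLMV}, in the case of the exponents that we need (see also \cite[Section 3]{DML}).

\begin{theorem}\label{t:FLMV}
Let $u_j\in SBV(\O,\R^n)$ converge to $u$ in $L^1$, and assume that for some $r>1$
\[
\sup_j\Big(\|u_j\|_{L^\infty}+\HH(J_{u_j})+\int_\O\big(q(\nabla u_j)+|\det\nabla u_j|^r\big)\dx\Big)<+\infty .
\]
Then $u\in SBV(\O,\R^n)$, and all the minors of $\nabla u_j$ converge weakly in $L^1$ to those of $\nabla u$.
\end{theorem}

Fix an even mollifier $\varphi\ge0$ supported in $B_1$, and let $\varphi_\delta:=\delta^{-n}\varphi(\cdot/\delta)$. For a Sobolev map $w$ set
\begin{align*}
c_\delta[w]&:=\big|M(\nabla w)*\varphi_\delta-M(\nabla w*\varphi_\delta)\big|,\\
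a_\delta[w](x)^2&:=\frac1{\delta^{n+2}}\int_{B_{4\delta}}\big|w(x+z)-(w*\varphi_\delta)(x)-(\nabla w*\varphi_\delta)(x)z\big|^2dz .
\end{align*}
Neither quantity changes if an affine map is added to $w$. The next two lemmas are proven in Appendix \ref{a:minors}.

\begin{lemma}\label{l:dini}
For every $w\in W^{1,2}(\R^n,\R^n)$,
\[
\int_0^\infty\int_{\R^n}\big(c_\delta[w]+a_\delta[w]^2\big)\dx\,\frac{d\delta}\delta\lesssim\int_{\R^n}|\nabla w|^2\dx .
\]
\end{lemma}

\begin{lemma}\label{l:volume}
Let $n=3$ and $\tau\ge1$. Let $w\colon B_4\to\R^3$ be Lipschitz, and let $Y\subset B_4$ be measurable, with $|\cof\nabla w|\le\tau$ a.e.\ outside $Y$. Set $F:=\int\varphi\nabla w\dx$, $c:=c_1[w](0)$, and $a:=a_1[w](0)$. If $|F|\le\sqrt\tau$, then
\[
\Big|\det F-\int_{B_1\setminus Y}\varphi\det\nabla w\dx\Big|\lesssim\sqrt\tau\Big(c+a^2+\int_Y|\cof\nabla w|\dx\Big)+a\,\|\cof\nabla w\|_{L^2(B_1\setminus Y)} .
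\]
\end{lemma}

\subsection{Triangulations}
Let $\TT$ be the Kuhn triangulation of $\R^n$, cut out by the hyperplanes $\{x_i\in\mathbb Z\}$ and $\{x_i-x_j\in\mathbb Z\}$. Up to translations it consists of $n!$ simplices, and $\kappa\TT$ refines $\TT$ whenever $1/\kappa$ is an integer.

\begin{lemma}\label{l:generic}
Let $\e\in(0,1)$, and let $\psi$ be continuous and affine on each of finitely many simplices of $\kappa\TT$. Then there is a map $\tilde\psi$ of the same kind with
\[
|\tilde\psi-\psi|\le\kappa\e,\qquad|\nabla\tilde\psi-\nabla\psi|\lesssim\e,\qquad|\det\nabla\tilde\psi|\gtrsim\e^n .
\]
If the simplices fill some $T\in\TT$, and $\psi=Bx$ on $\partial T$ for a matrix $B$ whose singular values are at least $\e$, we can keep $\tilde\psi=Bx$ on $\partial T$.
\end{lemma}

\begin{proof}
Order the vertices. In the second case put those on $\partial T$ first, and leave their images unchanged. Move the image of each remaining vertex in turn by at most $\kappa\e$, so that, for every simplex containing the vertex, it lies at distance $\gtrsim\kappa\e$ from the affine hull of the images of the earlier vertices of that simplex. This is possible because only a bounded number of proper affine subspaces must be avoided. The unchanged vertices satisfy the same bound, by the assumption on $B$. The volume of an image simplex is $1/n!$ times the product of $n$ such distances.
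\end{proof}

\section{Setting of the problem and main result}

Let $h\colon\R\to[0,+\infty]$ be convex and lower semicontinuous, with $h(1)<+\infty$ and $h=+\infty$ on $(-\infty,0]$. Then $I:=\{h<+\infty\}$ is an interval containing $1$; the main cases are $I=(0,+\infty)$ and $I=\{1\}$. We consider densities $W\colon\MM\to[0,+\infty]$ with the following properties.
\begin{itemize}
\item[(W1)] There are $\alpha,\beta>0$ such that, for every $F\in\MM$,
\[
\alpha\big(q(F)+h(\det F)\big)-\beta\le W(F)\le\beta\big(q(F)+h(\det F)\big).
\]
\item[(W2)] The restriction of $W$ to $\{F:\det F\in I\}$ is continuous.
\item[(W3)] $W$ is a convex and lower semicontinuous function of $(F,\cof F,\det F)$. If $n=2$, moreover, $\liminf_{t\to+\infty}h(t)/t^r>0$ for some $r>1$.
\end{itemize}
The density theorem does not require polyconvexity. It is proven in Sections \ref{s:cell} and \ref{s:density}.

\begin{theorem}[Density of regular deformations]\label{t:density}
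Assume {\rm(W1)} and {\rm(W2)}. Let $1\le p<\infty$, and let $u\in GSBV^2(\O)\cap L^p(\O,\R^n)$ satisfy $W(\nabla u)\in L^1(\O)$. Then there are regular deformations $u_j$ with cracks $K_j$ such that $u_j\to u$ in $L^p(\O,\R^n)$ and
\[
\limsup_{j\to\infty}\int_\O W(\nabla u_j)\dx\le\int_\O W(\nabla u)\dx,\qquad\limsup_{j\to\infty}\HH(K_j)\le\HH(J_u).
\]
\end{theorem}

As in \cite{CFZ}, let $\Phi\colon[0,1]\to[0,1]$ be increasing and lower semicontinuous, positive on $(0,1]$, with $\Phi(0)=0$ and $\Phi(1)=1$. Let $V\colon[0,1]\to[0,+\infty)$ be continuous and vanish only at $1$, and set $C_V:=2\int_0^1\sqrt{V(s)}\,ds$. Let $0\le\eta_\e=o(\e)$. For $(u,v)\in W^{1,2}(\O,\R^n)\times W^{1,2}(\O)$ with $0\le v\le1$ we define
\begin{equation}\label{Fe}
\mathcal F_\e(u,v):=\int_\O\Big(\Phi(v)W(\nabla u)+\eta_\e|\nabla u|^2+\frac{V(v)}\e+\e|\nabla v|^2\Big)\dx,
\end{equation}
and we set $\mathcal F_\e:=+\infty$ elsewhere in $L^1(\O,\R^n)\times L^1(\O)$. We use the convention $0\cdot\infty=0$. Thus the constraint $\det\nabla u\in I$ holds wherever $v>0$, that is, wherever the material is not completely broken. The choice $\eta_\e=0$ is allowed.

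We first identify the domain of the $\Gamma$-limit and bound the two parts of the energy from below.

\begin{proposition}\label{p:lower}
Assume {\rm(W1)--(W3)}. Let $(u_\e,v_\e)\to(u,v)$ in $L^1$, with $\sup_\e\mathcal F_\e(u_\e,v_\e)<+\infty$. Then $v=1$ a.e., $u\in GSBV^2(\O)$, and
\begin{align}
\liminf_{\e\to0}\int_\O\Big(\frac{V(v_\e)}\e+\e|\nabla v_\e|^2\Big)\dx&\ge2C_V\HH(J_u),\label{lb-s}\\
\liminf_{\e\to0}\int_\O\Phi(v_\e)W(\nabla u_\e)\dx&\ge\int_\O W(\nabla u)\dx.\label{lb-b}
\end{align}
\end{proposition}

\begin{proof}
By (W1) the integrals $\int_\O\Phi(v_\e)|\nabla u_\e|^2\dx$ are bounded. The first two claims and \eqref{lb-s} then follow from the lower bound in the vectorial Ambrosio-Tortorelli theorem \cite[Theorem 3.1]{Foc}, applied to the bulk density $\sigma|F|^2$ with $\sigma\to0^+$.

To prove \eqref{lb-b}, pass to a subsequence along which its left-hand side is a limit, and fix $s\in(0,1)$. The integrals $\int_\O\sqrt{V(v_\e)}|\nabla v_\e|\dx$ are bounded. By the coarea formula there are $s_\e\in(s,\frac{1+s}2)$ such that the sets $\{v_\e>s_\e\}$ have bounded perimeter. On these sets $\nabla u_\e$ is bounded in $L^2$. Hence, by the coarea formula and Fatou's lemma, for a.e.\ $R>0$ the sets $G_\e:=\{v_\e>s_\e\}\cap\{|u_\e|<R\}$ have bounded perimeter along a further subsequence. We may assume $|\{|u|=R\}|=0$.

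Let $\hat u_\e:=u_\e$ in $G_\e$ and $\hat u_\e(x):=x$ elsewhere. These maps satisfy the assumptions of Theorem \ref{t:FLMV} (with $r=4/3$ if $n=3$), and their limit equals $u$ on $\{|u|<R\}$ and the identity elsewhere. Since $W$ is a convex lower semicontinuous function of the minors, we obtain
\[
\Phi(s)\int_{\{|u|<R\}}W(\nabla u)\dx\le\lim_{\e\to0}\int_\O\Phi(v_\e)W(\nabla u_\e)\dx .
\]
Now let $R\to\infty$ and $s\to1$.
\end{proof}

Our main result is the following.

\begin{theorem}\label{t:gamma}
Assume {\rm(W1)--(W3)}. As $\e\to0$, the functionals $\mathcal F_\e$ $\Gamma$-converge in $L^1(\O,\R^n)\times L^1(\O)$ to
\[
\mathcal F(u,v):=\begin{cases}\displaystyle\int_\O W(\nabla u)\dx+2C_V\HH(J_u)&\text{if }u\in GSBV^2(\O)\text{ and }v=1\text{ a.e.},\\ +\infty&\text{otherwise.}\end{cases}
\]
If $u\in L^p(\O,\R^n)$ with $p<\infty$, the recovery sequence can be chosen to converge in $L^p$.
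\end{theorem}

\begin{proof}
\emph{Step 1: Lower bound.} This is Proposition \ref{p:lower}.

\medskip\noindent\emph{Step 2: Existence of a recovery sequence.} By Theorem \ref{t:density} and a diagonal argument, it suffices to consider a regular deformation $u$ with crack $K$, and to reach the value $\int_\O W(\nabla u)\dx+2(C_V+\sigma)\HH(K)$ for any given $\sigma>0$.

Choose $T>0$ and $\gamma\in C^1([0,T],[0,1])$ with $\gamma(0)=0$, $\gamma(T)=1$, and $\int_0^T(V(\gamma)+|\gamma'|^2)\,dt\le C_V+\sigma$. Extend $\gamma$ by $0$ to the left and by $1$ to the right. With $d:=\dist(\cdot,K)$ and $\xi_\e:=\sqrt{\e\eta_\e}+\e^2$, set
\[
u_\e:=\min\{1,d/\xi_\e\}\,u,\qquad v_\e:=\gamma\big((d-\xi_\e)/\e\big).
\]
Both maps are Lipschitz, and they converge to $(u,1)$ in every $L^p$ with $p<\infty$. Since $v_\e=0$ where $u_\e\ne u$, we have $\Phi(v_\e)W(\nabla u_\e)\le W(\nabla u)$. By \eqref{mink}, $\eta_\e\int_\O|\nabla u_\e|^2\dx=O(\eta_\e/\xi_\e)\to0$. Finally, \eqref{mink} says that the image of $\e^{-1}\mathcal L^n$ under $d/\e$ converges locally weakly$^*$ to $2\HH(K)$ times the Lebesgue measure on $[0,+\infty)$. As $\xi_\e=o(\e)$, the upper limit of the last two terms in \eqref{Fe} is at most $2(C_V+\sigma)\HH(K)$.
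\end{proof}

\begin{corollary}\label{c:min}
Assume {\rm(W1)--(W3)} and let $u_0\in L^2(\O,\R^n)$. Then $\mathcal F(u,1)+\|u-u_0\|^2_{L^2}$ attains its minimum. The minimum equals the infimum of
\[
\int_\O W(\nabla u)\dx+2C_V\HH(K)+\|u-u_0\|_{L^2}^2
\]
over regular deformations $u$ with crack $K$. It is also the limit of the infima of $\mathcal F_\e(u,v)+\|u-u_0\|^2_{L^2}$, and almost minimisers of the latter converge in $L^1$, up to subsequences, to minimisers.
\end{corollary}

\begin{proof}
Let $(u_\e,v_\e)$ be almost minimisers, and choose $s_\e$ as in the proof of Proposition \ref{p:lower}. Ambrosio's compactness theorem \cite[Theorem 4.36]{AFP} applies to $u_\e\chi_{\{v_\e>s_\e\}}$. Since $v_\e\to1$ in measure and $(u_\e)$ is bounded in $L^2$, the family $(u_\e)$ is precompact in $L^1$. All the claims now follow from Theorems \ref{t:density} and \ref{t:gamma} with $p=2$.
\end{proof}

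\begin{remark}[The cofactor term]\label{r:cof}
For $n=3$ and $W(F)=|F|^2+h(\det F)$ the conclusion of Theorem \ref{t:gamma} is false, for the reason found by Ball and Murat \cite{BM}. Let $\det B<0$ and $k=1/\det B$. The map $Bs_k(g(x))x$ defined by \eqref{radial} below belongs to $W^{1,2}(T,\R^3)$, has Jacobian $1$, and equals $Bx$ on $\partial T$. Rescaled copies of such maps converge to $Bx$ with bounded energy and $v\equiv1$, although $W(B)=+\infty$.
\end{remark}

\begin{remark}[What is not covered]\label{r:scope}
Our approximations satisfy the pointwise constraint, but they need not be injective, even when $u$ is: around some of the holes the material overlaps. We therefore make no claim on the problem with the Ciarlet-Ne\v cas condition, nor on the variant of \eqref{Fe} in which the constraint is kept where $v=0$. Dirichlet conditions are not treated. Finally, quadratic growth is essential to the method, since for higher exponents the cost of a hole is no longer logarithmic.
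\end{remark}

\section{The cost of correcting the determinant}\label{s:cell}

From now on we only assume (W1) and (W2). In this section $N$ is larger than a suitable constant and $\L:=\log N$. All the exponents which appear are absolute constants.

Let $B\in\MM$ and $T\in\TT$. A \emph{competitor} is a map $y$ such that $y-Bx$ vanishes outside $T$ and belongs to $W^{1,\infty}(\R^n\setminus K,\R^n)$, for some polyhedral crack $K\subset T$. For $\sigma\in(0,\frac12]$ we set
\[
Z(B,\sigma):=\max_{T\in\TT}\,\inf\Big\{\frac1{|T|}\int_TW(\nabla y)\dx:\ y\text{ competitor},\ \HH(K)\le\sigma,\ |y-Bx|\le1\Big\},
\]
and $Z_N(B):=Z(B,1/N)$. We say that $B$ is \emph{$N$-admissible} if $|B|\le N$ and $|\det B|\ge1/N$; the determinant may be negative. The aim of the section is the following result.

\begin{proposition}\label{p:cell}
Let $B$ be $N$-admissible and let $t\in I\cap[1/N,N]$. Then
\begin{equation}\label{cell-a}
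Z_N(B)\lesssim q(B)+h(t)+\L^{\frac1{n-1}}|\det B-t| .
\end{equation}
If $n=3$ we also have
\begin{equation}\label{cell-b}
Z_N(B)\lesssim|B|^2+\L(1+|\cof B|).
\end{equation}
Moreover, let $N_j\to\infty$ and $B_j\to A$, with $\det A\in I$. If $(\log N_j)^{\frac1{n-1}}|\det B_j-t_j|\to0$ for some $t_j\in I$, then
\begin{equation}\label{cell-c}
\limsup_{j\to\infty}Z_{N_j}(B_j)\le W(A).
\end{equation}
\end{proposition}

\subsection{Explicit constructions}
We shall use three elementary devices. First, suppose that every $T\in\TT$ carries a competitor with mean energy at most $E$, crack area at most $\sigma$, and $|y-Bx|\le L$, where $L\ge1$. Placing rescaled copies in the simplices of $\lceil L\rceil^{-1}\TT$, we get
\begin{equation}\label{rescale}
Z(B,2L\sigma)\le E .
\end{equation}
Second, to \emph{fill} a polyhedral hole $S\subset T$ means to redefine $y$ in $S$ as $Bx_0+x-x_0$, with $x_0\in T$, and to add $\partial S$ to the crack. The energy in $S$ is then $W(\Id)|S|$. Third, put the origin at the barycentre of $T$ and let $g$ be the gauge function of $T$. For $k\in\R$ set
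\begin{equation}\label{radial}
s_k(g):=\big(k+(1-k)g^{-n}\big)^{1/n},
\end{equation}
as long as the bracket is positive. The map $x\mapsto s_k(g(x))x$ is the identity on $\partial T$, and its Jacobian is $s_k^{n-1}(s_k+gs_k')=k$.

For $P\ge N$ and $m\ge4$ we also need the upper envelope
\[
Z^*_{P,m}(A):=\sup\big\{Z_{P^m}(F):\ |F-A|\le1/P,\ |\det F|\ge P^{-4}\big\}.
\]

\begin{lemma}\label{l:explicit}
\begin{itemize}
\item[(i)] If $|\det B|\ge2$, then $Z(B,\sigma)\lesssim q(B)\log\big((2+|B|)/\sigma\big)$.
\item[(ii)] If $L\ge2$, $|B|\le L$, and $|\det B|\ge1/L$, then $Z(B,\sigma)\lesssim L^9\log(1/\sigma)$.
\item[(iii)] If $A$ is $N$-admissible, $\det A\in I$, and $P\ge N^{50}$, then
\[
Z^*_{P,m}(A)\le\sup\big\{W(F):\ |F-A|\le1/N,\ \det F=\det A\big\}+m/N .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $k:=1/\det B\in[-\frac12,\frac12]$. Let $\gamma$ be the gauge of a triangle in $\R^2$ with barycentre at the origin. If $n=2$ put $x'=x$ and $\ell=1$. If $n=3$ write $x=(x',x_3)$ and put $\ell=1-|x_3|$. On $\{0<\gamma(x')\le\ell\}$ let $\psi$ be the map which leaves $x_3$ unchanged and sends $x'$ to
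\[
R\,\frac{x'}{\gamma(x')},\qquad R:=\big((1-k)\ell^2+k\gamma(x')^2\big)^{1/2}.
\]
This map is the identity on $\{\gamma=\ell\}$, and $\det\nabla\psi=R\,\partial_\gamma R/\gamma=k$. We have $R\lesssim\ell$ and $|\nabla R|\lesssim1$, while the gradient of $x'/\gamma$ has rank one and norm $\lesssim1/\gamma$. Hence $q(\nabla\psi)\lesssim(\ell/\gamma)^2$. For $\theta\in(0,\frac12)$ the hole $\{\gamma\le\theta\ell\}$ has perimeter $\lesssim\theta$, and outside it the integral of $q(\nabla\psi)$ is $\lesssim\log(1/\theta)$.

For $n=3$ the set $\{\gamma\le\ell\}$ is a bipyramid. The piecewise linear volume-preserving map $x\mapsto(x'+|x_3|p,x_3)$, where $p$ is a vertex of the triangle, takes it onto a tetrahedron. By conjugation we thus obtain a map $\psi$ with the same properties on any given simplex, with constants depending on its shape. Let $y:=B\psi$ outside the hole, and fill the hole. Then $\det\nabla y=1$ a.e., the mean energy is $\lesssim q(B)\log(1/\theta)$ by (W1), and $|y-Bx|\lesssim2+|B|$. We conclude by \eqref{rescale}.

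(ii) Split $T$ into the $n+1$ cones from its barycentre over its faces. Consider the map which is affine on each cone, fixes $\partial T$, and sends the barycentre to the point with barycentric coordinates $(2L,\dots,2L,1-2nL)$. On each cone its Jacobian is $n+1$ times one of these coordinates. After composition with $B$ we obtain gradients $B'$ with $|B'|\lesssim L^2$ and $|\det B'|\ge2$. It remains to apply the construction of (i) in each cone and to use \eqref{rescale}.

(iii) Let $|F-A|\le1/P$, and set $k:=\det A/\det F$ and $\zeta:=|k-1|\lesssim N^3/P$. We may assume $\zeta>0$. Let $g_0:=\zeta^{1/(2n)}$. On $\{g\ge g_0\}$ the map $y:=Fs_k(g)x$ has Jacobian $\det A$, and $|\nabla y-F|\lesssim N\zeta^{1/2}$. On the boundary of $g_0T$ it coincides with the linear map $s_k(g_0)F$. In $g_0T$ we use a rescaled competitor for this matrix. By (ii) it contributes $\lesssim\zeta^{1/2}N^9m\log P\lesssim mN^{-2}$ to the mean energy. The bounds on the crack and on $|y-Fx|$ are clearly satisfied.
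\end{proof}

In particular, by (ii), for fixed $m$ and large $P$ we have
\begin{equation}\label{crude}
Z^*_{P,m}(A)\le P^{37}\qquad\text{whenever }|A|\le P^2 .
\end{equation}

\subsection{Test maps and laminates}
The function $Z$ is almost quasiconvex with respect to test maps of polynomial complexity. We denote by $|\nabla^2\psi|(T)$ the total variation of $\nabla\psi$ in the interior of $T$.

\begin{lemma}\label{l:test}
For every $m\ge1$ there is $m'\ge4$ such that the following holds for $N$ large. Let $B$ be $N$-admissible and $P\ge N^4$. Suppose that for every $T\in\TT$ there are
\begin{itemize}
\item a $P$-Lipschitz map $\psi$ with $\psi=Bx$ outside $T$, $|\psi-Bx|\le N^2$, and $|\nabla^2\psi|(T)\le P^m$;
\item a union $S\subset T$ of at most $P^m$ convex polytopes, with $\HH(\partial S)\le N^{-4}$;
\item a function $f$ with $Z^*_{P,m'}(\nabla\psi)\le f$ a.e.\ in $T\setminus S$ and $\int_{T\setminus S}f\dx\le E|T|$.
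\end{itemize}
Then $Z_N(B)\le E+1/N$.
\end{lemma}

\begin{proof}
Let $\kappa:=1/\lceil P^{m+46}\rceil$ and $m':=m+48$. Let $\psi^\kappa$ be the affine interpolation of $\psi$ on $\kappa\TT$. Morrey's inequality and the Poincar\'e inequality in $BV$, applied on each small simplex, give
\[
\int_T|\nabla\psi^\kappa-\nabla\psi|^{n+1}\dx\lesssim P^n\kappa\,|\nabla^2\psi|(T)\le\kappa P^{m+n}.
\]
The singular values of $B$ are at least $N^{-n}\ge1/P$. So we may apply Lemma \ref{l:generic} to $\psi^\kappa$, with $\e$ a small multiple of $1/P$. We obtain $\tilde\psi$, equal to $Bx$ on $\partial T$, such that $|\det\nabla\tilde\psi|\ge P^{-4}$ and $|\nabla\tilde\psi|\lesssim P$. Moreover $|\nabla\tilde\psi-\nabla\psi|\le1/P$ outside a set of measure $\lesssim\kappa P^{m+7}\le P^{-39}$. The small simplices which meet $\partial S$ also have total measure $\lesssim P^{-39}$.

In each small simplex replace $\tilde\psi$ by a rescaled, almost optimal competitor for $Z_{P^{m'}}(\nabla\tilde\psi)$, and then fill $S$. We have $Z_{P^{m'}}(\nabla\tilde\psi)\le f$ in $T\setminus S$ outside the two exceptional sets, and on these sets we use \eqref{crude}. Since $|S|\lesssim N^{-4}$, the mean energy is at most $E+1/N$. The crack has area $\lesssim N^{-4}+\kappa^{-1}P^{-m'}\lesssim N^{-4}$, and the distance from $Bx$ is $\lesssim N^2$. We conclude by \eqref{rescale}.
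\end{proof}

To \emph{split} $A$ means to write $A=\tau A_1+(1-\tau)A_2$, with $\tau\in[0,1]$ and $A_1-A_2$ of rank at most one. All minors are affine along such a segment. A \emph{laminate} with barycentre $B$ is here a probability measure $\sum_i\nu_i\delta_{A_i}$ obtained from $\delta_B$ by at most five rounds of splittings of the atoms.

\begin{lemma}\label{l:lam}
There is an absolute constant $m'$ with the following property. Let $B$ be $N$-admissible and $P\ge N^4$. If all the matrices occurring in the construction of a laminate with barycentre $B$ have norm at most $N^2$, then
\[
Z_N(B)\le\sum_i\nu_iZ^*_{P,m'}(A_i)+2/N .
\]
\end{lemma}

\begin{proof}
Consider one splitting, with $A_1-A_2=a\otimes e$ and $|e|=1$, and a convex polytope $G\subset T$. Let $s\ge0$ be the $1$-periodic function with $s(0)=0$ and slopes $1-\tau$ on $(0,\tau)$ and $-\tau$ on $(\tau,1)$. The map
\[
Ax+a\min\{\kappa s(x\cdot e/\kappa),\dist(x,\partial G)\}
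\]
equals $Ax$ on $\partial G$. It is affine on each of $O(1/\kappa)$ convex polytopes, whose number of faces is controlled by that of $G$. Its gradient equals $A_1$ and $A_2$ on sets of measure $\tau|G|+O(\kappa)$ and $(1-\tau)|G|+O(\kappa)$, respectively.

Start from $G=T$ and iterate on the pieces where the gradient is to be split further. At each round take $\kappa$ equal to $P^{-40}$ divided by the current number of pieces. The final map is $P$-Lipschitz and its number of pieces is bounded by a fixed power of $P$. It realises the laminate up to sets of measure $\lesssim P^{-40}$, on which we use \eqref{crude}. Now apply Lemma \ref{l:test} with $S=\emptyset$.
\end{proof}

We will produce splittings by means of the following classical fact on planar wells.
\begin{equation}\label{move}
\parbox{0.86\textwidth}{If the closed interval between $|a|$ and $|a'|$ meets the one between $|b|$ and $|b'|$, there is $X\in SO(2)\diag(b,b')SO(2)$ such that $\diag(a,a')-X$ has rank at most one.}
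\end{equation}
Indeed, up to rotations $a\ge|a'|$ and $b\ge|b'|$, and then $a\ge|b'|$ and $b\ge|a'|$. The determinant of $\diag(a,a')-X$ is $(a-b')(a'-b)\le0$ for $X=\diag(b',b)$, and $(a+b')(a'+b)\ge0$ for $X=-\diag(b',b)$. Both matrices lie in the connected set $SO(2)\diag(b,b')SO(2)$, and \eqref{move} follows.

Applied to a $2\times2$ block of a diagonal matrix $A$, \eqref{move} gives a matrix $A'$ in which two signed singular values $(a,a')$ are replaced by $(b,b')$. It also gives the splitting $A=\frac12A'+\frac12(2A-A')$. We call this a \emph{move}. The next lemma uses moves to concentrate the error in the determinant on almost conformal matrices.

\begin{lemma}\label{l:round}
Let $B\in\MM$, $D:=\max\{1,|\det B|\}$, and $0<t\le D$. There is a laminate with barycentre $B$, involving only matrices of norm $\lesssim1+|B|$, whose atoms $A$ are of two types:
\begin{itemize}
\item[(a)] $\det A\in\{t,1\}$ and $q(A)\lesssim q(B)$;
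\item[(b)] $|A|\lesssim D^{1/n}$ and $|\det A|\ge5D$.
\end{itemize}
The total weight of the atoms of type {\rm(b)} is at most $|\det B-t|/D$.
\end{lemma}

\begin{proof}
We may assume $B=\diag(a_1,\dots,a_n)$, with ordered signed singular values, and $\det B\ne t$. If $a_1<1$, split $B$ into $B\pm e_1\otimes e_2$ and diagonalise again. If then $n=3$ and $a_2<1$, split into $B\pm e_2\otimes e_3$. These splittings preserve the determinant and change $q$ by a bounded factor. So we may assume $a_{n-1}\ge1$.

Let $B(s)$ be obtained from $B$ by changing the last entry so that $\det B(s)=s$. For $|s|\le5D$ the new entry has modulus at most $5a_{n-1}$, and so $q(B(s))\lesssim q(B)$. With $s_0:=5D\sgn(\det B-t)$, split $B$ into $B(t)$ and $A_0:=B(s_0)$. The first matrix is of type (a), and the second has weight at most $|\det B-t|/(4D)$.

Set $s_{j+1}:=2s_j-1$, so that $5D\le|s_j|\lesssim D$ for $j\le2$. If a move leads from $A_j$ to $A_{j+1}$, with determinants $s_j$ and $s_{j+1}$, then $\det(2A_j-A_{j+1})=1$. It therefore suffices to reach a matrix of type (b) by at most two such moves, with $|A_j|\lesssim|A_0|$ and $q(A_j)\lesssim q(A_0)$.

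Let $b_i$ be the signed singular values of $A_0$, and let $\gamma:=|s_0|^{1/n}\in[|b_n|,b_1]$. If $n=2$, move from $(b_1,b_2)$ to $(\gamma,s_1/\gamma)$, and we are done. If $n=3$, first move from $(b_1,b_3)$ to $(\gamma,c)$, where $c:=s_1/(\gamma b_2)$. The required bounds hold because
\[
|c|\lesssim b_1|b_3|/\gamma\le b_1,\qquad\gamma|c|\lesssim b_1|b_3|,\qquad b_2|c|\lesssim\gamma^2\le b_1b_2,\qquad\gamma b_2\le b_1b_2 .
\]
Then move from $(b_2,c)$ to $(\gamma',s_2/(\gamma\gamma'))$, where $\gamma':=(b_2|c|)^{1/2}=(|s_1|/\gamma)^{1/2}$. All the singular values of the resulting matrix are comparable to $\gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{p:cell}}
Below, $P$ is always a fixed power of $N$, and $Z^*$ stands for $Z^*_{P,m'}$ with the exponent $m'$ given by Lemma \ref{l:test} or \ref{l:lam}. For $|A|\le P$, the matrices in the definition of $Z^*(A)$ are $P^{m'}$-admissible, and $\log P^{m'}\lesssim\L$. Hence each bound proven for $Z_N$ yields a bound for $Z^*$, which can be used in the following steps.

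\medskip\noindent\emph{Step 1: Reduction to almost conformal matrices.}
Let $D:=\max\{1,|\det B|\}$. If $t>\max\{1,\det B\}$, replace $t$ by $\max\{1,\det B\}$. This does not increase $|\det B-t|$, and by convexity it increases $h(t)$ by at most $h(1)$. So we may assume $t\le D$.

Apply Lemma \ref{l:lam}, with $P=N^{100}$, to the laminate of Lemma \ref{l:round}. On the atoms of type (a) use Lemma \ref{l:explicit}(iii), with $N^2$ in place of $N$, and (W1). We obtain
\begin{equation}\label{reduce}
Z_N(B)\lesssim q(B)+h(t)+\frac{|\det B-t|}D\,\sup_{F\in\mathcal N_D}Z_{P^{m'}}(F),
\end{equation}
where $\mathcal N_D:=\{F:|F|\le C_0D^{1/n},\ |\det F|\ge4D\}$ for a constant $C_0$. By Lemma \ref{l:explicit}(i), the supremum is $\lesssim D\L$ if $n=2$. This proves \eqref{cell-a} in the plane.

In Steps 2--4 we let $n=3$. Then the supremum is $\lesssim D^{4/3}\L$, and the choice $t=1$ gives $Z_N(B)\lesssim q(B)+\L D^{4/3}$. Consequently, for $|A|\le P$,
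\begin{equation}\label{first}
Z^*(A)\lesssim\L\,q(A),\qquad\text{and}\qquad Z^*(A)\lesssim|A|^2+\L\quad\text{if }\operatorname{rank}A\le1 .
\end{equation}

\medskip\noindent\emph{Step 2: Projection onto a lattice of segments.}
We claim that
\begin{equation}\label{second}
Z_N(B)\lesssim\L(1+|B|^2).
\end{equation}
Let $\kappa:=N^{-5}$ and $\theta:=N^{-10}$. For $x\in\R^3$ let $z$ be the nearest point of $\mathbb Z^3$, and set $d_i:=\frac12-|x_i-z_i|$. Let $\mu$ be the larger of $\theta$ and of the median of $d_1,d_2,d_3$, and define
\[
\Pi_i(x):=z_i+\tfrac12\sgn(x_i-z_i)\,(1-d_i/\mu)^+,\qquad i=1,2,3 .
\]
The map $\Pi$ is continuous, with $|\Pi(x)-x|\le1$ and $|\nabla\Pi|\lesssim1/\mu$. The set $\{\mu=\theta\}$ is a periodic union of square tubes of width $2\theta$. Outside the tubes at most one $d_i$ is smaller than $\mu$, so that $\nabla\Pi$ has rank at most one. The integral of $\mu^{-2}$ over a unit cube minus the tubes is $\lesssim\L$.

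With $\zeta:=\min\{1,\dist(\cdot,\R^3\setminus T)/\kappa\}$, we apply Lemma \ref{l:test} to
\[
\psi(x):=Bx+\zeta(x)B\big(\kappa\Pi(x/\kappa)-x\big),\qquad S:=\{x\in T:\mu(x/\kappa)=\theta\},\qquad P:=N^{12}.
\]
Indeed $\HH(\partial S)\lesssim\theta/\kappa=N^{-5}$. Moreover $\psi$ is smooth on each of polynomially many polytopes, with polynomially bounded derivatives.

On $\{\zeta=1\}\setminus S$ the gradient $\nabla\psi$ has rank at most one and norm $\lesssim|B|/\mu$. By \eqref{first} this region contributes $\lesssim\L(1+|B|^2)$. On the rest of $T\setminus S$ we have $\nabla\psi=\zeta B\nabla\Pi+O(|B|)$, whence $q(\nabla\psi)\lesssim N^4/\mu^2$. This layer meets $O(\kappa^{-2})$ cubes of side $\kappa$, so by \eqref{first} it contributes $\lesssim N^4\kappa\L^2\lesssim1$. This proves \eqref{second}.

\medskip\noindent\emph{Step 3: Proof of \eqref{cell-b}.}
Let $a_i$ be the signed singular values of $B$. If $a_1\le2a_2$, then $|B|^2\lesssim|\cof B|$ and \eqref{second} suffices. Otherwise move from $(a_1,a_2)$ to $(b,b)$, where $b:=(2a_1a_2)^{1/2}\in[a_2,a_1]$. The new matrix $B'$ satisfies $|B'|^2\lesssim|\cof B|$. In $B'':=2B-B'$ the $2\times2$ block has determinant $2a_1a_2-b^2=0$. Thus $B''$ has rank at most two, with $|B''|\lesssim|B|$ and $|\cof B''|\lesssim|\cof B|$.

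Repeat the procedure once for $B''$. Since its third singular value vanishes, the reflected matrix now has rank at most one. We have built a laminate whose atoms $A$ either satisfy $|A|^2\lesssim|\cof B|$, or have rank at most one and $|A|\lesssim|B|$. Lemma \ref{l:lam}, \eqref{second}, and \eqref{first} give \eqref{cell-b}.

\medskip\noindent\emph{Step 4: Proof of \eqref{cell-a}.}
By \eqref{reduce} it is enough to show that $Z_N(F)\lesssim D\sqrt\L$ for every $N$-admissible $F\in\mathcal N_D$. Let $k:=1/\det F$, $\theta:=N^{-3}$, and $\gamma:=D^{1/3}$. With the notation of \eqref{radial}, apply Lemma \ref{l:test} to
\[
\psi(x):=F\,s_k(\max\{g(x),\theta\})\,x\quad\text{in }T,\qquad S:=\theta T,\qquad P:=N^{250}.
\]
Outside $S$ we have $\det\nabla\psi=1$ and $|\nabla\psi|\lesssim\gamma/g$, and in particular $|\nabla\psi|\le N^5$. Hence Lemma \ref{l:explicit}(iii), with $N^5$ in place of $N$, gives $Z^*(\nabla\psi)\lesssim(\gamma/g)^4$. On the other hand, \eqref{cell-b} gives $Z^*(\nabla\psi)\lesssim\L(\gamma/g)^2$. Therefore
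\[
Z_N(F)\lesssim\int_0^\infty\min\Big\{\frac{\gamma^4}{g^4},\frac{\L\gamma^2}{g^2}\Big\}g^2\,dg=2\gamma^3\sqrt\L=2D\sqrt\L .
\]

\medskip\noindent\emph{Step 5: Proof of \eqref{cell-c}.}
Let $n\in\{2,3\}$. For large $j$, let $B_j(s)$ be obtained from $B_j$ by multiplying the first column by $s/\det B_j$. Split $B_j$ into $B_j(t_j)$ and $B_j(t_j\pm1)$, with the sign of $\det B_j-t_j$. The second matrix has weight $|\det B_j-t_j|$. Apply Lemma \ref{l:lam} with $P=N_j^{50}$. Since $B_j(t_j)\to A$, Lemma \ref{l:explicit}(iii) and (W2) give $Z^*(B_j(t_j))\le W(A)+o(1)$. The matrices $B_j(t_j\pm1)$ are bounded, so \eqref{cell-a} with $t=1$ gives $Z^*(B_j(t_j\pm1))=O\big((\log N_j)^{\frac1{n-1}}\big)$. The claim follows. \qed

\section{Density of regular deformations}\label{s:density}

\subsection{Approximation with a non-sharp surface constant}
We first prove a version of Theorem \ref{t:density} in which a constant factor is lost in the crack area.

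\begin{proposition}\label{p:rough}
Let $\O'\subset\R^n$ be bounded and open, and let $U\subset\O'$ be compact. Let $u\in GSBV^2(\O')\cap L^p(\O',\R^n)$ satisfy $W(\nabla u)\in L^1(\O')$. Then there are open sets $U_j\supset U$, polyhedral cracks $K_j$, and maps $u_j\in W^{1,\infty}(U_j\setminus K_j,\R^n)$ such that $u_j\to u$ in $L^p(U,\R^n)$,
\[
\limsup_{j\to\infty}\HH(K_j)\lesssim\HH(J_u),
\]
and
\[
\limsup_{j\to\infty}\int_{U'}W(\nabla u_j)\dx\le\int_{U'}W(\nabla u)\dx\qquad\text{for every compact }U'\subset U .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Lipschitz truncation.}
Extend $\nabla u$ by zero. Since $\mathcal M|\nabla u|\in L^2$, the function $\lambda\,|\{\mathcal M|\nabla u|>\lambda\}|$ is integrable at infinity, whereas $1/(\lambda\log\lambda)$ is not. Hence there is a sequence $\lambda\to\infty$ along which, with $\L:=\log\lambda$,
\[
\vartheta:=\big(\lambda^2\L\,|\{\mathcal M|\nabla u|>\lambda\}|\big)^{1/2}+1/\L\to0 .
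\]
All limits below are taken along this sequence, and we omit the index. Set $\rho:=\vartheta/(\lambda^2\L)$.

Let $\theta_0>0$ be a small dimensional constant. Let $E$ be the set of points $x\in\O'$ at which $u$ has no approximate limit, or $\mathcal M|\nabla u|(x)>\lambda$, or $\HH(J_u\cap B_r(x))>\theta_0r^{n-1}$ for some $r\le40\rho$. By the Vitali covering lemma, $|E|\le\rho\,(\vartheta+C\HH(J_u))$. Thus
\begin{equation}\label{E}
\lambda^2\L|E|\to0,\qquad\limsup|E|/\rho\lesssim\HH(J_u).
\end{equation}
Identifying $u$ with its approximate limit, we claim that
\begin{equation}\label{lip}
|u(x)-u(x')|\lesssim\lambda|x-x'|\quad\text{for }x,x'\notin E\text{ close to }U\text{ with }|x-x'|\le20\rho .
\end{equation}
Let $x\notin E$ and $r\le40\rho$, and let $m$ be a median of a component $u^i$ in $B_r(x)$. For $c>0$, the Poincar\'e inequality in $BV$, applied to $\min\{(u^i-m)^\pm,c\}$, gives
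\[
c\,|\{|u^i-m|\ge c\}\cap B_r(x)|\lesssim r\,(\lambda r^n+c\,\theta_0r^{n-1}).
\]
Take $c=C\lambda r$, with $C$ large. If $\theta_0$ is small, the set on the left occupies less than a fraction $4^{-n}$ of the ball. Hence the medians in $B_r(x)$ and $B_{r/2}(x)$ differ by $O(\lambda r)$. So do those in $B_r(x)$ and $B_r(x')$ for $r=2|x-x'|$. Summing over dyadic radii we get \eqref{lip}.

Consider the closed cubes $Q$ of the grid $\rho\mathbb Z^n$ which meet $U$; their union is a neighbourhood of $U$. Call $Q$ \emph{bad} if $|Q\cap E|>|Q|/2$, and \emph{good} otherwise. The bad cubes have total measure at most $2|E|$ and total perimeter $\lesssim|E|/\rho$. Let $O$ be the union of the good cubes, and $O^+$ the union of their concentric doubles $2Q$.

For every good $Q$, by \eqref{lip}, the restriction of $u$ to $7Q\setminus E$ has a $C\lambda$-Lipschitz extension $w_Q$. If $Q,Q'$ are good and $3Q\cap3Q'\neq\emptyset$, then $w_Q=w_{Q'}$ on $Q'\setminus E$, and so $|w_Q-w_{Q'}|\lesssim\lambda\rho$ on $3Q$. Glue the maps $w_Q$ by a partition of unity on $O^+$ subordinate to the cubes $3Q$, with gradients $\lesssim1/\rho$. We obtain a map $w$ with
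\[
|\nabla w|\lesssim\lambda\ \text{ in }O^+,\qquad w=u\ \text{ and }\ \nabla w=\nabla u\ \text{ a.e.\ in }O^+\setminus E .
\]
By \eqref{E}, $\|\nabla w-\nabla u\|_{L^2(O^+)}\to0$. On a good cube, $|w|\le\frac2{|Q|}\int_Q|u|\dx+C\lambda\rho$. The $p$-th powers of these averages are equi-integrable, so $\|w-u\|_{L^p(O)}\to0$.

\medskip\noindent\emph{Step 2: Choice of the mollification scale.}
For a good $Q$, let $\ell_Q$ be the affine map with the same mean and the same mean gradient as $w$ on $2Q$. Let $z_Q$ be the product of $w-\ell_Q$ with a standard cut-off function between $\frac32Q$ and $2Q$. By the Poincar\'e inequality,
\[
\sum_Q\int_{\R^n}|\nabla z_Q|^2\dx\lesssim\sum_Q\int_{2Q}|\nabla w-\nabla\ell_Q|^2\dx\to0,
\]
because $\nabla w-\nabla u\to0$ in $L^2$ and $\rho\to0$. For $\delta\le\lambda^{-5}\ll\rho$ we have $c_\delta[w]=c_\delta[z_Q]$ and $a_\delta[w]=a_\delta[z_Q]$ on $Q$. Apply Lemma \ref{l:dini} to each $z_Q$ and sum. The interval $(\lambda^{-6},\lambda^{-5})$ has measure $\L$ with respect to $d\delta/\delta$, so it contains some $\delta$ with
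\begin{equation}\label{scale}
\int_O\big(c_\delta[w]+a_\delta[w]^2\big)\dx=o(1/\L).
\end{equation}
We fix this $\delta$ and set $F:=\nabla w*\varphi_\delta$ on $O$. Then $\|F-\nabla u\|_{L^2(O)}\to0$.

\medskip\noindent\emph{Step 3: The minors of the mollified map.}
Let $Y:=E\cap O^+$ if $n=2$, and $Y:=(E\cup\{|\cof\nabla u|>\L\})\cap O^+$ if $n=3$. By \eqref{E}, and since $\cof\nabla u\in L^2$,
\begin{equation}\label{Y}
|Y|+\int_Y|M(\nabla w)|\dx=o(1/\L).
\end{equation}
On $O$ define the target Jacobian
\[
t:=\big(\chi_{O^+\setminus Y}\det\nabla u+\chi_Y\big)*\varphi_\delta .
\]
Then $t\lesssim\lambda^n$ and $\|t-\det\nabla u\|_{L^1(O)}\to0$. By Jensen's inequality $t\in I$ and
\begin{equation}\label{jensen}
h(t)\le h(1)+h(\det\nabla u)*\varphi_\delta .
\end{equation}
Let $O':=O$ if $n=2$, and $O':=\{x\in O:|F(x)|\le\sqrt\L\}$ if $n=3$. We claim that
\begin{equation}\label{det}
\L^{\frac1{n-1}}\int_{O'}|\det F-t|\dx\to0 .
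\end{equation}
For $n=2$ this follows from \eqref{scale} and \eqref{Y}, since
\[
|\det F-t|\le c_\delta[w]+\big(\chi_Y(1+|\det\nabla w|)\big)*\varphi_\delta .
\]
For $n=3$ apply Lemma \ref{l:volume}, with $\tau=\L$, to $z\mapsto w(x+\delta z)/\delta$, and integrate over $x\in O'$. Using \eqref{scale}, \eqref{Y}, and the Cauchy-Schwarz inequality, we find
\[
\int_{O'}|\det F-t|\dx\lesssim|Y|+\sqrt\L\;o(1/\L)+\|a_\delta[w]\|_{L^2(O)}\|\cof\nabla u\|_{L^2(\O')}=o(\L^{-1/2}).
\]
For $n=3$ we also have $|\cof F|\le G+e$, where
\[
G:=|\cof\nabla u|*\varphi_\delta,\qquad e:=c_\delta[w]+(\chi_Y|\cof\nabla w|)*\varphi_\delta .
\]
Therefore
\begin{equation}\label{cof}
\min\{|\cof F|^2,\L|\cof F|\}\le4G^2+2\L e,\qquad\text{and}\qquad\L\int_Oe\dx\to0 .
\end{equation}

\medskip\noindent\emph{Step 4: Correction of the determinant.}
Choose $\kappa\in[\lambda^{-20},2\lambda^{-20}]$ with $\rho/\kappa$ an integer. Interpolate $w*\varphi_\delta$ on the simplices of $\kappa\TT$ contained in $O$, and apply Lemma \ref{l:generic} with $\e=\lambda^{-10}$. Since $|\nabla F|\lesssim\lambda^7$, the gradient $B=B(x)$ of the resulting map satisfies $|B-F|\lesssim\lambda^{-10}$ and $|\det B|\gtrsim\lambda^{-30}$. In particular $B$ is $N$-admissible for $N:=\lambda^{40}$, and the minors of $B$ and of $F$ differ by $O(\lambda^{-8})$.

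We now define the approximating map $u_\lambda$. In each small simplex we insert a rescaled competitor for $Z_N(B)$, optimal up to $1/N$. In the bad cubes we set $u_\lambda(x):=x$. The crack consists of the cracks of the competitors, of total area $\lesssim1/(\kappa N)\to0$, and of the boundaries of the bad cubes. So the bound on the crack area follows from \eqref{E}. On $O$ we have $|u_\lambda-w|\lesssim\lambda\delta\to0$, and hence $u_\lambda\to u$ in $L^p(U,\R^n)$.

It remains to estimate $f_\lambda:=\chi_OZ_N(B)$. Let $\tilde t:=\max\{t,1/N\}\in I$, so that $h(\tilde t)\le h(t)+h(1)$. On $O'$ we use \eqref{cell-a} with the target $\tilde t(x)$; note that if $n=3$, then $|\cof F|\le|F|^2\le\L$ there. On $O\setminus O'$, which is empty for $n=2$, we use \eqref{cell-b} if $|\cof F|\ge\L$. Otherwise we use \eqref{cell-a} with the target $1$, observing that
\[
\sqrt\L\,|\det F-1|\le|F|\,(|\det F|+1)\lesssim q(F).
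\]
In all cases, on $O$,
\[
f_\lambda\lesssim1+|F|^2+\min\{|\cof F|^2,\L|\cof F|\}+h(t)+\L^{\frac1{n-1}}|\det F-t|\chi_{O'} .
\]
By \eqref{jensen}, \eqref{det}, and \eqref{cof}, the sequence $(f_\lambda)$ is equi-integrable.

Pass to a subsequence such that, for a.e.\ $x\in U$, we have $x\in O'$ for all large $\lambda$, $B(x)\to\nabla u(x)$, and $\L^{\frac1{n-1}}|\det B(x)-t(x)|\to0$. Then \eqref{cell-c} gives $\limsup f_\lambda\le W(\nabla u)$ a.e.\ in $U$. Finally, $\int_{U'}W(\nabla u_\lambda)\dx$ is at most the integral of $f_\lambda$ over the $\sqrt n\,\kappa$-neighbourhood of $U'$, up to an error $o(1)$. We conclude by Fatou's lemma for equi-integrable sequences.
\end{proof}

\subsection{Proof of Theorem \ref{t:density}}
We enclose most of the jump set and of $\partial\O$ in thin slabs, apply Proposition \ref{p:rough} outside them, and close the slabs by a volume-preserving change of variables.

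Extend $u$ by $u(x):=x$ to a large open ball $\mathcal B\supset\overline\O$. The jump set of the extension is contained in the rectifiable set $\Sigma:=J_u\cup\partial\O$, which has finite measure. Fix a small $\eta>0$. At $\HH$-a.e.\ point $\Sigma$ has an approximate tangent plane, and at $\HH$-a.e.\ point $\partial\O$ is differentiable. By the Vitali-Besicovitch theorem there are finitely many disjoint closed balls $\mathcal B_i\subset\mathcal B$, of radii $r_i\le\eta$, with $\HH(\Sigma\setminus\bigcup_i\mathcal B_i)\le\eta$ and with the following properties. In suitable orthonormal coordinates $(x',x_n)$ centred at the centre of $\mathcal B_i$, and writing $r=r_i$:
\begin{itemize}
\item $\HH(\Sigma\cap\mathcal B_i)\ge(1-\eta)\omega_{n-1}r^{n-1}$, where $\omega_{n-1}$ is the measure of the unit ball of $\R^{n-1}$;
\item $\HH(\Sigma\cap\mathcal B_i\setminus P_i)\lesssim\eta r^{n-1}$, where $P_i:=\{|x'|\le(1-10\eta)r,\ |x_n|\le\eta^2r\}$;
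\item either $\mathcal B_i\subset\O$ (an \emph{interior} ball), or $\overline\O\cap\mathcal B_i\subset\{x_n\ge-\eta^2r\}$.
\end{itemize}
In particular $\sum_ir_i^{n-1}\lesssim\HH(\Sigma)$. Define the open cylinders
\[
P_i':=\{|x'|<(1-9\eta)r,\ |x_n|<2\eta^2r\},\qquad C_i:=\{|x'|<(1-9\eta)r,\ -2\eta^2r<x_n<\eta r\}.
\]
Apply Proposition \ref{p:rough} with $\O':=\mathcal B\setminus\bigcup_iP_i$ and $U:=(\overline\O\cup\bigcup_i\mathcal B_i)\setminus\bigcup_iP_i'$. We obtain maps $u_j$ with $\limsup_j\HH(K_j)=O(\eta)$. Here and below, the constants in $O(\cdot)$ may depend on $\HH(\Sigma)$.

On $\overline{C_i}$ set
\[
f(x_n):=x_n+4\eta^2r\Big(\frac{\eta r-x_n}{\eta r+2\eta^2r}\Big)^2,\qquad\Psi(x):=\Big(\frac{x_1}{f'(x_n)},x_2,\dots,x_{n-1},f(x_n)\Big).
\]
We have $1-8\eta\le f'\le1$ and $0\le f''\le8/r$. Hence $\Psi$ is a diffeomorphism onto its image, with $\det\nabla\Psi=1$ and $|\nabla\Psi|+|(\nabla\Psi)^{-1}|\lesssim1$. It is the identity on the top face $\{x_n=\eta r\}$, and it maps $\overline{C_i}$ into
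\[
C_i^+:=\{|x'|\le(1-\eta)r,\ 2\eta^2r\le x_n\le\eta r\}\subset U .
\]
Let $\Psi$ be the identity outside the cylinders $C_i$, and set $\hat u_j:=u_j\circ\Psi$ in $\O$.

Then $\hat u_j$ is a regular deformation. Its crack is contained in the union of three sets: the preimage of $K_j$, the lateral faces of the $C_i$, and the bottom faces of those $C_i$ which belong to interior balls. The other bottom faces do not meet $\overline\O$. The upper limit of the crack area as $j\to\infty$ is therefore at most
\[
O(\eta)+\sum_{\mathcal B_i\text{ interior}}\omega_{n-1}r_i^{n-1}\le O(\eta)+\frac{\HH(J_u\cap\O)}{1-\eta}.
\]
Since $\det\nabla\Psi=1$, (W1) gives $W(\nabla\hat u_j)\lesssim1+W(\nabla u_j)\circ\Psi$. Using Proposition \ref{p:rough} with $U'=\overline\O\setminus\bigcup_iP_i'$ and with $U'=\bigcup_iC_i^+$, we get
\[
\limsup_{j\to\infty}\int_\O W(\nabla\hat u_j)\dx\le\int_\O W(\nabla u)\dx+C\int_{\bigcup_iC_i^+}\big(1+W(\nabla u)\big)\dx .
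\]
In the same way, $\limsup_j\|\hat u_j-u\|_{L^p(\O)}\le2\|u\|_{L^p(\bigcup_i\mathcal B_i)}$. Since $|\bigcup_i\mathcal B_i|=O(\eta)$, a diagonal argument as $\eta\to0$ completes the proof. \qed

\appendix
\section{Proof of the estimates for minors}\label{a:minors}

\begin{proof}[Proof of Lemma \ref{l:dini}]
For $|z|\le4$ the multiplier $e^{i\delta z\cdot\xi}-\hat\varphi(\delta\xi)(1+i\delta z\cdot\xi)$ is $O(\min\{|\delta\xi|^2,1\})$. Moreover
\[
\int_0^\infty\delta^{-2}\min\{|\delta\xi|^4,1\}\,\frac{d\delta}\delta\lesssim|\xi|^2 .
\]
The bound for $a_\delta$ thus follows from Plancherel's theorem.

For $c_\delta$ it suffices to consider, for scalar functions $f$ and $g$,
\[
J(f,g):=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g,\qquad C_\delta(f,g):=J(f,g)*\varphi_\delta-J(f*\varphi_\delta,g*\varphi_\delta).
\]
Fix $x$, and let $\tilde f(z):=f(z)-(\nabla f*\varphi_\delta)(x)\cdot z$. Define $\tilde g$ likewise. Then
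\[
C_\delta(f,g)(x)=\big(J(\tilde f,\tilde g)*\varphi_\delta\big)(x)=\big(J(\tilde f,g)*\varphi_\delta\big)(x).
\]
Let $o_f(x)$ be the quadratic mean of $|\nabla\tilde f|$ on $B_\delta(x)$, so that $\|o_f\|_{L^2}\lesssim\min\{\|\nabla f\|_{L^2},\delta\|\nabla^2f\|_{L^2}\}$. The first formula gives $|C_\delta(f,g)|\lesssim o_fo_g$. In the second we move the derivatives from $g$ to $\varphi_\delta$, and obtain $\|C_\delta(f,g)\|_{L^1}\lesssim\delta^{-1}\|o_f\|_{L^2}\|g\|_{L^2}$.

Decompose $f=\sum_jf_j$ and $g=\sum_kg_k$, with Fourier supports in the disjoint annuli $\{2^j\le|\xi|<2^{j+1}\}$. Put $\omega(s):=\min\{s,s^{-1/2}\}$. For $j\le k$ the two bounds above give
\begin{align*}
\|C_\delta(f_j,g_k)\|_{L^1}&\lesssim\min\{1,2^j\delta\}\,\min\{2^k\delta,(2^k\delta)^{-1}\}\,\|\nabla f_j\|_{L^2}\|\nabla g_k\|_{L^2}\\
&\le\omega(2^j\delta)\,\omega(2^k\delta)\,\|\nabla f_j\|_{L^2}\|\nabla g_k\|_{L^2}.
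\end{align*}
By antisymmetry the last bound holds also for $j>k$. Since $\sum_j\omega(2^j\delta)\lesssim1$, the Cauchy-Schwarz inequality yields
\[
\|C_\delta(f,g)\|_{L^1}\lesssim\sum_j\omega(2^j\delta)\big(\|\nabla f_j\|_{L^2}^2+\|\nabla g_j\|_{L^2}^2\big).
\]
We conclude because $\int_0^\infty\omega(s)\,ds/s<+\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:volume}]
\emph{Step 1: Truncation in the target.}
We may assume $\int\varphi w\dx=0$, so that $a^2=\int_{B_4}|w-Fx|^2\dx$. Let $y$ be the composition of $w$ with the projection onto the closed ball of radius $5\sqrt\tau$, and set $\Theta:=|\cof\nabla y|$. The projection is $1$-Lipschitz and $|Fx|\le4\sqrt\tau$ in $B_4$. Hence
\[
\Theta\le|\cof\nabla w|,\qquad|y-Fx|\le\min\{|w-Fx|,9\sqrt\tau\}.
\]
Moreover $X:=\{y\ne w\}$ has measure at most $a^2/\tau$. So $Y':=Y\cup X$ satisfies
\[
b:=\int_{Y'}\Theta\dx\le\int_{Y'}|\cof\nabla w|\dx\le\int_Y|\cof\nabla w|\dx+a^2 .
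\]
Denote first rows and first components by the index $1$. The rows of $\cof\nabla y$ are divergence free, and therefore
\[
\int\varphi\det\nabla y\dx=F^1\cdot\int\varphi\,(\cof\nabla y)^1\dx-\int(y-Fx)^1\,\nabla\varphi\cdot(\cof\nabla y)^1\dx .
\]
The first term differs from $\det F$ by $\lesssim\sqrt\tau\,(c+\int_X|\cof\nabla w|\dx)$. The second is $\lesssim a\|\cof\nabla w\|_{L^2(B_1\setminus Y)}+\sqrt\tau\,b$. Furthermore $\int_{X\setminus Y}|\det\nabla w|\dx\le\tau^{3/2}|X|\le\sqrt\tau\,a^2$. It thus remains to prove that
\begin{equation}\label{goal}
\Big|\int_{Y'}\varphi\det\nabla y\dx\Big|\lesssim\sqrt\tau\,b .
\end{equation}

\medskip\noindent\emph{Step 2: Proof of \eqref{goal}.}
Outside $Y'$ we have $\Theta\le\tau$ and $|\det\nabla y|\le\tau^{3/2}$. Let $c_0>0$ be a small constant. If $b\ge c_0\tau$, an integration by parts gives $|\int\varphi\det\nabla y\dx|\lesssim\sqrt\tau\int_{B_1}\Theta\dx\lesssim\sqrt\tau\,b$, and \eqref{goal} follows.

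Now let $b<c_0\tau$. The open set $G:=\{\mathcal M(\Theta\chi_{Y'})>\tau\}$ has measure $\lesssim b/\tau$. On $Y'\setminus G$ we have $\Theta\le\tau$, hence $|\det\nabla y|\le\sqrt\tau\,\Theta$. On $G\setminus Y'$ we have $|\det\nabla y|\le\tau^{3/2}$. So it is enough to show that
\begin{equation}\label{goal2}
\Big|\int_G\varphi\det\nabla y\dx\Big|\lesssim\tau^{3/2}|G| .
\end{equation}
Let $Q_i$ be the Whitney cubes of $G$ which meet $B_1$, with centres $x_i$ and sides $r_i$. They are small if $c_0$ is small. The cubes $\frac98Q_i$ lie in $G\cap B_4$, and each of them meets a bounded number of the others, all of comparable size. Since $Q_i$ lies within distance $Cr_i$ of the complement of $G$, we have $\int_{\frac98Q_i}\Theta\dx\lesssim\tau r_i^3$. By Fubini's theorem there is a concentric cube $Q_i'$ between $Q_i$ and $\frac98Q_i$ such that $y$ is differentiable $\mathcal H^2$-a.e.\ on $\partial Q_i'$ and $\int_{\partial Q_i'}\Theta\,d\mathcal H^2\lesssim\tau r_i^2$.

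The sets $G_i:=Q_i'\setminus\bigcup_{j<i}Q_j'$ are disjoint finite unions of boxes. They are contained in $G$, cover $G\cap B_1$, and satisfy $\int_{\partial G_i}\Theta\,d\mathcal H^2\lesssim\tau r_i^2$. The degree of $y$ on $G_i$ is an integer-valued $BV$ function, whose total variation is at most $\int_{\partial G_i}\Theta\,d\mathcal H^2$. The Sobolev inequality therefore gives the isoperimetric estimate (cf.\ \cite{MQY})
\[
\Big|\int_{G_i}\det\nabla y\dx\Big|\le\int_{\R^3}|\deg(y,G_i,z)|^{3/2}dz\lesssim\Big(\int_{\partial G_i}\Theta\,d\mathcal H^2\Big)^{3/2}\lesssim\tau^{3/2}r_i^3 .
\]
Integrating by parts and using $|y|\le5\sqrt\tau$, we also get
\[
\Big|\int_{G_i}(\varphi-\varphi(x_i))\det\nabla y\dx\Big|\lesssim\sqrt\tau\Big(r_i\int_{\partial G_i}\Theta\,d\mathcal H^2+\int_{G_i}\Theta\dx\Big)\lesssim\tau^{3/2}r_i^3 .
\]
Summing over $i$ yields \eqref{goal2}.
\end{proof}

\end{document}
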